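\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}

\begin{document}

\title{Labelled graph $C^*$-algebras of infinite decomposition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly quasidiagonal $C^*$-algebra of finite nuclear
dimension need not have finite decomposition rank. Our examples are unital
labelled graph algebras of nuclear dimension one. Each of their nonzero
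quotients has a faithful tracial state, and all tracial states on these
quotients are quasidiagonal. The obstruction comes from unbounded traces.
Finally, we show that within our family it is the only obstruction: when
it vanishes the decomposition rank is one.

\vspace{3mm}\noindent{\sc keywords:} labelled graph, decomposition rank,
nuclear dimension, quasidiagonality, trace.

\vspace{3mm}\noindent{\sc MSC (2020):} 46L05, 46L35.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Our aim is to use the labelled graph $C^*$-algebras of Bates and
Pask \cite{bp} to settle a question about noncommutative covering dimension.
The decomposition rank of Kirchberg and Winter \cite{kw} dominates the
nuclear dimension of Winter and Zacharias \cite{wz}, who asked whether some
form of finiteness is all that separates the two \cite[\S 9]{wz}. For simple
unital algebras the answer is known: finite nuclear dimension gives finite
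decomposition rank precisely when the algebra is stably finite and all its
tracial states are quasidiagonal (see \cite{bbstww,cetww}).

Without simplicity more is needed, since finite decomposition rank implies
strong quasidiagonality \cite{kw}. This is why the $C^*$-algebra of the
lamplighter group has infinite decomposition rank, although it has a faithful
trace and finite nuclear dimension \cite{hw}. Every previous example known to
us which separates the two dimensions is explained in the same way. The
question which remains is whether finite nuclear dimension and strong
quasidiagonality, together with quasidiagonality of tracial states, force
finite decomposition rank (for background see \cite{egm,enst,stw}). We show in
Corollary \ref{main} that they do not, even for $\mathcal{Z}$-stable algebras
all of whose nonzero quotients have faithful tracial states. In particular the
bound $\dn(B\otimes\mathcal{Z})\le 1$ for separable nuclear $B$, recently
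announced in \cite{oai}, has no analogue for decomposition rank under these
finiteness hypotheses.

Graph algebras have nuclear dimension at most two \cite{efs}, but neither
they nor ultragraph algebras can provide such an example (see Remark
\ref{graphs}). The idea we take from \cite{bp} is to attach a single partial
isometry to all the edges which carry a given label, and projections to
selected sets of vertices. We give one label to an infinite family of longer
and longer paths. The resulting partial isometry is unitary modulo a simple AF
ideal, and its two defect projections correspond to the set of beginnings and
the set of ends of these paths. The paths match the two sets vertex by vertex.
Nevertheless an unbounded trace can give them different weights.

In section \ref{LS} we construct a labelled space from any sequence
$\mathbf m$ of positive integers. In section \ref{CLS} we find the ideals and
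traces of its $C^*$-algebra $\cO_{\mathbf m}$, and deduce that
$\cO_{\mathbf m}$ is always strongly quasidiagonal.

In section \ref{TBT} we prove an identity which every lower semicontinuous
trace must satisfy when the decomposition rank is finite. For the trace of an
irreducible representation it expresses the vanishing of Fredholm indices,
which already follows from \cite{kw}.

In section \ref{App} we compute both dimensions. In section \ref{idr} we show
that $\cO_{\mathbf m}$ has infinite decomposition rank if an explicit series
$S(\mathbf m)$ converges. In section \ref{nd} we show that its nuclear
dimension is always one. In section \ref{fdr} we show that its decomposition
rank is one if $S(\mathbf m)$ diverges. The upper bounds use Berg's technique
\cite{berg} and the method of Brake and Winter \cite{bw}.

We first recall what we need about labelled graph algebras and about the two
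dimensions.

\section{Labelled Graph Algebras and Decomposition Rank}

\subsection{Labelled Graph Algebras}

\noindent A labelled graph $(E,\cL)$ is a countable directed graph with a map
$\cL$ from its edges onto an alphabet. It is \emph{left-resolving} if no
vertex receives two edges with the same label. For $A\subseteq E^0$ and a
label $a$, let $r(A,a)$ be the set of ranges of the edges labelled $a$ which
start in $A$, and put $r(a)=r(E^0,a)$. In a left-resolving graph
$r(\,\cdot\,,a)$ preserves unions, intersections and differences.

We only need labelled spaces $(E,\cL,\cC)$ in which $(E,\cL)$ is
left-resolving with no sinks, and $\cC$ is a Boolean algebra of subsets of
$E^0$ which contains $E^0$ and is closed under each $r(\,\cdot\,,a)$.
Following \cite{bp}, $C^*(E,\cL,\cC)$ is the universal $C^*$-algebra generated
by projections $p_A$, $A\in\cC$, and partial isometries $s_a$ such that
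\begin{itemize}
\item[1.] $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[2.] $p_As_a=s_ap_{r(A,a)}$;
\item[3.] $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\ne b$;
\item[4.] $p_A=\sum_a s_ap_{r(A,a)}s_a^*$ whenever $A$ emits only finitely
many labels.
\end{itemize}
This algebra has unit $p_{E^0}$, and a gauge action of $\T$ which fixes each
$p_A$ and rotates each $s_a$. It acts on the $\ell^2$-space of infinite paths,
with $p_A$ selecting the paths which start in $A$ and $s_a$ prefixing an edge
labelled $a$. Hence $p_A\neq0$ when $A\ne\emptyset$.

Recall from \cite{kpr} that the $C^*$-algebra of a finite acyclic graph has
one matrix summand for each sink. This summand acts on the $\ell^2$-space of
paths ending at that sink.

\subsection{Decomposition Rank}

\noindent Let $B$ be a separable $C^*$-algebra. We abbreviate completely
positive and contractive to c.p.c. Then $\dn B\le d$ if the identity map is a
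pointwise norm limit of maps $\varphi\circ\psi$, where
$\psi:B\to G_0\oplus\dots\oplus G_d$ is c.p.c., each $G_i$ is finite
dimensional, and each $\varphi|_{G_i}$ is c.p.c.\ of order zero. If $\varphi$
itself can be taken contractive then $\dr B\le d$. In that case the maps
$\psi$ can be chosen asymptotically multiplicative
\cite[Proposition 5.1]{kw}. Both dimensions vanish exactly for AF algebras.
We say that $B$ has \emph{locally finite decomposition rank} if every finite
subset is arbitrarily close to a subalgebra of finite decomposition rank.

A \emph{trace} is an additive, positively homogeneous map
$\tau:B_+\to[0,\infty]$ with $\tau(y^*y)=\tau(yy^*)$. A lower semicontinuous
trace on an ideal extends to one on $B$, and the extension can be taken
bounded if the given trace is. For an AF algebra $I$, the densely defined
lower semicontinuous traces correspond to the positive homomorphisms
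$K_0(I)\to\mathbf R$.

We call $B$ \emph{strongly quasidiagonal} if its image in every separable
representation is a quasidiagonal set of operators. By Voiculescu's theorem, a
faithful representation of a quasidiagonal algebra has this property provided
its image contains no nonzero compact operator (see \cite[\S 7.2]{bo}).

\begin{thm}[{\cite{tww,sch2}}]\label{qdthm}
Let $B$ be a separable unital nuclear $C^*$-algebra which satisfies the UCT
and has a faithful tracial state. Then $B$ is quasidiagonal, all its tracial
states are quasidiagonal, and $B$ embeds in a simple AF algebra.
\end{thm}

\section{Labelled spaces with long runs}\label{LS}

\noindent Fix a sequence $\mathbf m=(m_n)_{n\ge0}$ of positive integers. A
\emph{word} is a string $w=w_0\dots w_{k-1}$ of integers with $k\geq 0$ and
$0\le w_n<m_n$. We write $|w|=k$. There are $N_n=m_0\cdots m_{n-1}$ words of
length $n$, where $N_0=1$.

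\begin{dfn}
Let $E^0=\{(w,j): w\text{ is a word},\ 0\le j\le 2|w|\}$, and call $|w|$ the
\emph{level} of $(w,j)$. For $n\ge0$ put $v_n=(0^n,0)$ and
\[
U_n=\{(w,0): w\text{ begins with }0^n\},\qquad
R_n=\{(w,2|w|):|w|\ge n\}.
\]
The labelled graph $(E,\cL)$ has the following edges:
\begin{itemize}
\item[(i)] one labelled $z$ from $(w,j)$ to $(w,j-1)$, for $j\ge1$;
\item[(ii)] one labelled $x_{n,i}$ from $(0^niw',0)$ to $(0^{n+1}w',0)$, for
each word $0^niw'$ with $i\ne0$;
\item[(iii)] one labelled $b_n$ from $v_n$ to each vertex of $U_{n+1}$;
\item[(iv)] one labelled $c_n$ from $v_n$ to each vertex of $R_{n+1}$.
\end{itemize}
\end{dfn}

\noindent This labelled graph is left-resolving and has no sinks. The edges
labelled $z$ form disjoint runs which begin in $R_0$ and end in $U_0$. All
other edges start in $U_0$. We say that $x_{n,i}$, $b_n$ and $c_n$ have
\emph{index} $n$. The set $U_n$ emits only labels of index at least $n$.

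\begin{dfn}
For $n\ge1$ the \emph{$n$-cells} are the following sets:
\begin{itemize}
\item[(a)] the singletons of level less than $n$;
\item[(b)] $U(w,j)=\{(w',j):w'\text{ begins with }w\}$, for $|w|=n$ and
$0\le j<n$;
\item[(c)] $R_n(j)=\{(w,2|w|-j):|w|\ge n\}$, for $0\le j<n$.
\end{itemize}
The cells $U_n=U(0^n,0)$ and $T_n:=R_n(n-1)$ are called \emph{terminal}.
\end{dfn}

\noindent The $n$-cells form a finite partition of
\[
D_n=E^0\setminus\{(w,j):n\le j\le 2|w|-n\},
\]
and $D_n\subsetneq D_{n+1}$. Each $n$-cell is a union of $(n+1)$-cells. Since
$U_{n+1}\subseteq U_n$ and $T_{n+1}\cap D_n=\emptyset$, each nonterminal
$n$-cell is a union of nonterminal $(n+1)$-cells.

\begin{lem}\label{cells}
A nonterminal $n$-cell $C$ emits finitely many labels, and each $r(C,a)$ is a
union of $n$-cells. Let $\Gamma_n$ be the graph whose vertices are the
$n$-cells, with an edge $(C,a,C')$ from $C$ to $C'$ whenever $C$ is
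nonterminal and $C'\subseteq r(C,a)$. Then $\Gamma_n$ is finite and acyclic,
and its sinks are $U_n$ and $T_n$.
\end{lem}

\begin{proof}
For $k<n$ the cell $\{v_k\}$ emits the labels $b_k$ and $c_k$. The relative
ranges are $U_{k+1}$ and $R_{k+1}$, which are unions of $n$-cells whose
vertices have level greater than $k$. Every other nonterminal cell emits one
label, and its relative range is a single cell of the same type. Following
these edges leads from a singleton of level $k$ to $\{v_k\}$, from $U(w,j)$ to
$U_n$, and from $R_n(j)$ to $T_n$. All the assertions follow.
\end{proof}

\noindent Call a set \emph{small} if it is a union of $n$-cells for some $n$,
and \emph{large} if its complement is small. No set is both. The small and
large sets together form a Boolean algebra $\cC$. Each $U_n$ and each $R_n$ is
small.

\begin{lem}\label{acc}
Let $A\in\cC$. If $A$ is large and $a=z$ then $r(A,a)$ is large. In all other
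cases $r(A,a)$ is small. In particular $(E,\cL,\cC)$ is a labelled space.
\end{lem}

\begin{proof}
Suppose that $A$ is small. Choose $n$ so that $A$ is a union of $(n-1)$-cells
and, if $a\neq z$, so that $n$ exceeds the index of $a$. Then $A$ misses
$T_n$, and $U_n$ does not emit $a$. So only nonterminal $n$-cells contribute
to $r(A,a)$, which is therefore small by Lemma \ref{cells}. Now let $A$ be
large. For $a\neq z$ we have $r(A,a)=r(A\cap U_0,a)$, while
$r(A,z)=(E^0\setminus R_0)\setminus r(E^0\setminus A,z)$.
\end{proof}

\section{The $C^*$-algebras $\cO_{\mathbf m}$}\label{CLS}

\begin{dfn}
Let $\cO=\cO_{\mathbf m}=C^*(E,\cL,\cC)$ and $s=s_z$. For $n\geq 1$ let $F_n$
be the $C^*$-subalgebra generated by the projections $p_C$ for all $n$-cells
$C$, together with the elements $p_Cs_a$ for nonterminal $C$. Put
$1_n=p_{D_n}$.
\end{dfn}

\noindent By relations 3 and 4 we have
\begin{equation}\label{defect}
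1-s^*s=p_{R_0}\quad\text{and}\quad 1-ss^*=p_{U_0}.
\end{equation}
Assign $s_ap_{C'}$ to the edge $(C,a,C')$ of $\Gamma_n$. By relations 2--4
this gives a Cuntz--Krieger $\Gamma_n$-family. It has nonzero vertex
projections and generates $F_n$. Hence $F_n\cong C^*(\Gamma_n)$ is a sum of
two matrix algebras, with unit $1_n$. The projections $p_{U_n}$ and
$p_{R_n}\sim p_{T_n}$ are minimal in the two summands.

Since nonterminal cells split into nonterminal cells, $F_n\subseteq F_{n+1}$.
Let $I=\overline{\bigcup_nF_n}$, and for a small set $A$ write $[A]$ for the
$K_0$-class of $p_A$. In $K_0(F_{n+1})$, each singleton of level $n$ has the
same class as $\{v_n\}$, namely $[U_{n+1}]+[R_{n+1}]$. The set $U_n$ consists
of $v_n$ and the $m_n$ cells $U(0^ni,0)$, while $R_n$ consists of $R_{n+1}$
and $N_n$ vertices of level $n$. So for $n\geq 0$
\begin{equation}\label{bratteli}
\begin{split}
[U_n]&=(m_n+1)[U_{n+1}]+[R_{n+1}],\\
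[R_n]&=N_n[U_{n+1}]+(N_n+1)[R_{n+1}].
\end{split}
\end{equation}
By induction the class $g:=[U_0]-[R_0]$ satisfies
\begin{equation}\label{index}
g=N_n[U_n]-[R_n]\qquad\text{for all }n\geq 0.
\end{equation}

\begin{prop}\label{ideals}
The AF algebra $I$ is simple and has no minimal projections. It is an ideal of
$\cO$ which is contained in every nonzero ideal. There is an isomorphism
$\cO/I\cong C(\T)$ which sends $s$ to the identity function.
\end{prop}

\begin{proof}
The first assertion holds because all four multiplicities in
(\ref{bratteli}) are positive.

The proof of Lemma \ref{acc} shows that $p_As_a\in I$ whenever $A$ is small.
So $1_ns\in I$, and $s_a=p_{U_0}s_a\in I$ for $a\ne z$. An edge labelled $z$
which ends in $D_n$ starts in $D_{n+1}$, so $s1_n=1_{n+1}s1_n\in I$. Also
$p_A1_n\in I$ for all $A\in\cC$. Thus $I$ is an ideal.

The quotient is generated by the image of $s$, which is unitary by
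(\ref{defect}). Given $\zeta\in\T$, send $s$ to $\zeta$ and the other $s_a$ to
$0$, and send $p_A$ to $1$ or $0$ according as $A$ is large or small. By Lemma
\ref{acc} this respects relations 1--4. Hence $\cO/I\cong C(\T)$.

The annihilator of $I$ is gauge invariant, so it maps isomorphically onto a
rotation invariant ideal of $C(\T)$. If it were nonzero then $I$ would be a
direct summand of $\cO$, and hence unital. This is impossible because $(1_n)$
is a strictly increasing approximate unit for $I$. So $I$ is essential. Being
simple, it lies in every nonzero ideal.
\end{proof}

\noindent To describe the traces on $I$ put
\[
\kappa_n=N_n+1+\frac1{m_n},\qquad \Pi_n=\kappa_0\cdots\kappa_{n-1},\qquad
S(\mathbf m)=\sum_{n\ge0}\frac{\Pi_n}{m_n}.
\]
Since $\Pi_n$ depends only on $m_0,\dots,m_{n-1}$, we may choose
$m_n\ge2^n\Pi_n$ recursively, and then $S(\mathbf m)<\infty$. If $\mathbf m$
is bounded then $S(\mathbf m)=\infty$.

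\begin{lem}\label{traces}
\begin{itemize}
\item[(i)] There is a nonzero bounded trace on $I$.
\item[(ii)] There is a positive homomorphism $\tau:K_0(I)\to\mathbf R$ with
$\tau(g)\ne0$ if and only if $S(\mathbf m)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{bratteli}) and (\ref{index}), homomorphisms
$\tau:K_0(I)\to\mathbf R$ correspond to real numbers $\gamma=\tau(g)$ and
$\rho_n=\tau[R_n]$ such that
\begin{equation}\label{rec}
\rho_n=\gamma/m_n+\kappa_n\rho_{n+1}\qquad(n\ge0).
\end{equation}
Here $\tau[U_n]=(\rho_n+\gamma)/N_n$. So $\tau$ is positive exactly when
$\rho_n\ge0$ and $\rho_n+\gamma\ge0$ for all $n$.

For (i) take $\gamma=0$ and $\rho_n=1/\Pi_n\le2^{-n}$. There are $(2k+1)N_k$
vertices of level $k$, and $N_k\tau[\{v_k\}]=\rho_k-\rho_{k+1}$. Summing over
the $n$-cells gives
\[
\tau[D_n]\le\sum_{k<n}(2k+1)\rho_k+2n\rho_n,
\]
which is bounded in $n$.

For (ii) let $\tau$ be positive. By (\ref{bratteli}) we have
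$\rho_n\ge2\rho_{n+1}$, so $\rho_n\to0$ and therefore $\gamma\ge0$. Iterating
(\ref{rec}) gives $\rho_0\ge\gamma\sum_{k<n}\Pi_k/m_k$. Hence $\gamma=0$ if
$S(\mathbf m)=\infty$. If $S(\mathbf m)<\infty$, then $\gamma=1$ and
$\rho_n=\Pi_n^{-1}\sum_{k\ge n}\Pi_k/m_k$ is a positive solution of
(\ref{rec}).
\end{proof}

\begin{thm}\label{sqd}
Let $\cQ$ be the universal UHF algebra, and let $B$ be $\cO_{\mathbf m}$ or
$\cO_{\mathbf m}\otimes\cQ$. Every nonzero quotient of $B$ has a faithful
tracial state, embeds in a simple AF algebra, and has only quasidiagonal
tracial states. Moreover $B$ is strongly quasidiagonal.
\end{thm}

\begin{proof}
Extend the trace of Lemma \ref{traces}(i) to a bounded trace on $\cO$. Its
null ideal does not contain $I$, and so is zero by Proposition \ref{ideals}.
The other quotients of $\cO$ are quotients of $C(\T)$. The quotients of
$\cO\otimes\cQ$ are obtained from those of $\cO$ by tensoring with $\cQ$. So
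all nonzero quotients of $B$ have faithful tracial states. They are nuclear
and satisfy the UCT, since $\cO$ is an extension of $C(\T)$ by an AF algebra.
Hence Theorem \ref{qdthm} applies to them.

Suppose that a faithful representation of $\cO$ contained a nonzero compact
operator. Then $I$ would act by compact operators, and so would have minimal
projections, contrary to Proposition \ref{ideals}. Thus faithful
representations of $\cO$ are quasidiagonal by Voiculescu's theorem. The image
of any other representation is generated by a normal operator, and is
quasidiagonal by the Weyl--von Neumann--Berg theorem. Finally, ideals in
quotients of $\cO\otimes\cQ$ absorb $\cQ$, so they have no minimal
projections. Hence Voiculescu's theorem applies to every representation of
$\cO\otimes\cQ$.
\end{proof}

\section{Trace Balance Theorem}\label{TBT}

\noindent The identity below holds in every $C^*$-algebra if $f(0)=0$ or if
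$\tau$ is bounded. In general it asks in addition that the kernel and the
cokernel of $x$ have the same size.

\begin{thm}\label{balance}
Let $B$ be a separable unital $C^*$-algebra of locally finite decomposition
rank, and let $\tau$ be a lower semicontinuous trace on $B$. Then
\[
\tau(f(x^*x))=\tau(f(xx^*))
\]
for every $x\in B$ and every continuous $f:[0,\infty)\to[0,\infty)$.
\end{thm}

\begin{proof}
Suppose first that $\dr B\le d$. Choose approximations $\psi_k:B\to G^{(k)}$
and $\varphi_k=\sum_{i=0}^d\varphi_{k,i}$, with each $\varphi_{k,i}$ of order
zero, such that $(\psi_k)$ induces a $*$-homomorphism
$\psi:B\to\prod G^{(k)}/\bigoplus G^{(k)}$. Lift $\psi(1)$ to a sequence of
projections $e_k$, and lift $\psi(x)$ to a bounded sequence
$x_k\in e_kG^{(k)}e_k$. In this finite dimensional corner we may write
$x_k=u_k|x_k|$ with $u_k$ unitary. Put $y_k=f(x_k^*x_k)$, computed in the same
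corner, so that $u_ky_ku_k^*=f(x_kx_k^*)$. Then
\[
\varphi_k(y_k)\to f(x^*x)\quad\text{and}\quad
\varphi_k(u_ky_ku_k^*)\to f(xx^*).
\]
Using the functional calculus for order zero maps \cite{wz0}, put
$t_{k,i}=\varphi_{k,i}^{1/2}(u_ky_k^{1/2})$. Then
$t_{k,i}^*t_{k,i}=\varphi_{k,i}(y_k)$ and
$t_{k,i}t_{k,i}^*=\varphi_{k,i}(u_ky_ku_k^*)$. So the $d+1$ elements
$t_i=(t_{k,i})_k$ of $\ell^\infty(B)$ satisfy
\begin{equation}\label{cp}
f(x^*x)-\sum_{i=0}^dt_i^*t_i\in c_0(B),\qquad
f(xx^*)-\sum_{i=0}^dt_it_i^*\in c_0(B).
\end{equation}

Fix a free ultrafilter $\omega$, and define a trace on $\ell^\infty(B)$ by
$\tau'((b_k)_k)=\lim_\omega\tau(b_k)$. By \cite[Lemma 3.1]{ers} its
regularisation
\[
\tilde\tau(b)=\sup_{\epsilon>0}\tau'((b-\epsilon)_+)
\]
is again a trace. It agrees with $\tau$ on constant sequences, because $\tau$
is lower semicontinuous. It also vanishes on $c_0(B)_+$. Since
$b\le b'+|b-b'|$, it therefore takes equal values on positive elements $b,b'$
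with $b-b'\in c_0(B)$. Now (\ref{cp}) gives
\[
\tau(f(x^*x))=\sum_i\tilde\tau(t_i^*t_i)=\sum_i\tilde\tau(t_it_i^*)
=\tau(f(xx^*)).
\]

For the general case, recall from \cite[Lemma 2.2]{kr} that if $b,b'\geq 0$
and $\|b-b'\|<\epsilon$, then $(b-\epsilon)_+=cb'c^*$ for a contraction $c$.
Hence $\tau((b-\epsilon)_+)\le\tau(b')$. Given $\epsilon>0$, choose $x'$ in a
subalgebra of finite decomposition rank, so close to $x$ that
$f(x'^*x')$ and $f(x'x'^*)$ are within $\epsilon$ of $f(x^*x)$ and $f(xx^*)$.
By \cite[Proposition 3.11]{kw} we may assume that the subalgebra contains $1$.
Applying the first case to $(f-\epsilon)_+$ gives
\begin{align*}
\tau((f(x^*x)-2\epsilon)_+)&\le\tau((f(x'^*x')-\epsilon)_+)\\
&=\tau((f(x'x'^*)-\epsilon)_+)\le\tau(f(xx^*)).
\end{align*}
Let $\epsilon\to0$, and then exchange $x$ and $x^*$.
\end{proof}

\section{Applications}\label{App}

\subsection{Infinite Decomposition Rank}\label{idr}

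\begin{thm}\label{infinite}
If $S(\mathbf m)<\infty$ then neither $\cO_{\mathbf m}$ nor
$\cO_{\mathbf m}\otimes\cQ$ has locally finite decomposition rank.
\end{thm}

\begin{proof}
By Lemma \ref{traces}(ii) there is a lower semicontinuous trace $\tau$ on $I$
with $\tau(p_{U_0})\ne\tau(p_{R_0})$. Extend it to $\cO$ and let
$f(t)=(1-t)_+$. By (\ref{defect}) we have $f(s^*s)=p_{R_0}$ and
$f(ss^*)=p_{U_0}$, so the conclusion of Theorem \ref{balance} fails. For
$\cO\otimes\cQ$ use $s\otimes1$ and the product trace on $I\otimes\cQ$.
\end{proof}

\noindent The estimate for extensions in \cite[Proposition 2.9]{wz} gives
$\dn\cO\le2$. So Theorems \ref{sqd} and \ref{infinite} already answer the
question in the introduction. We now find the exact values of both dimensions.

\subsection{Nuclear Dimension}\label{nd}

\noindent From here on our constructions depend on an integer $L\ge2$, which
we usually suppress. A bounded sequence indexed by $L$ defines an element of
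$\cO^{\mathrm{seq}}=\ell^\infty(\cO)/c_0(\cO)$, which we denote by the same
letter. We write $\dot y$ for the image of $y\in\cO$ in $C(\T)$.

The first lemma is the Brake--Winter method of reusing a colour \cite{bw}, in
the form described in \cite[\S3]{ensw}. We keep track of contractivity.

\begin{lem}\label{colours}
Suppose that for each $L$ we are given positive contractions $d,h\in\cO$, and
a unitary $u\in\cO$ with finite spectrum which commutes with $d$. Suppose that
for $i=0,1$ we are also given a projection $q_i\in\cO$, a finite dimensional
algebra $G_i$, a c.p.c.\ map $\psi_i:\cO\to G_i$, and a c.p.c.\ order zero map
$\varphi_i:G_i\to q_i\cO q_i$. Assume that in $\cO^{\mathrm{seq}}$
\begin{itemize}
\item[(a)] $d$ and $h$ commute with $\cO$ and annihilate $I$, $d+h\le1$, and
$du=ds$;
\item[(b)] $q_0h=0$ and $q_1(d+h)=0$;
\item[(c)] $y=\varphi_0\psi_0(y)+\varphi_1\psi_1(y)+(d+h)y$ for all
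$y\in\cO$.
\end{itemize}
Then $\dn\cO\le1$. If the maps $\psi_i$ are unital then $\dr\cO\le1$.
\end{lem}

\begin{proof}
For $f=\dot y$ write $h\cdot f=hy$ and $d\cdot f=dy$. These are well defined
by (a). Also by (a), $d\cdot f=df(u)$ for Laurent polynomials $f$, and hence
for all $f\in C(\T)$.

Partition $\T$ into equal half-open arcs $J_1,\dots,J_k$ with initial points
$\zeta_t$. Choose continuous functions $0\le f_t'\le1$ with disjoint supports,
such that $f'_t=1$ near $\zeta_t$ and $f_t'$ is supported in the two arcs
adjacent to $\zeta_t$. Then $f_t=(1-\sum_{t'}f'_{t'})\chi_{J_t}$ is
continuous, with compact support in the interior of $J_t$. In
$\cO^{\mathrm{seq}}$ put
\[
X_t=h\cdot f_t',\qquad Y_t=d\chi_{J_t}(u)+h\cdot f_t .
\]
These elements are positive, and they sum to $d+h$.

The $X_t$ are mutually orthogonal. To see that the $Y_t$ are too, let
$t\ne t'$ and choose $f\in C(\T)$ with $f=1$ on $J_t$ and $ff_{t'}=0$. Then
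\[
d\chi_{J_t}(u)(h\cdot f_{t'})=\chi_{J_t}(u)(d\cdot f)(h\cdot f_{t'})=0.
\]
The other mixed product in $Y_tY_{t'}$ vanishes by symmetry, and the two
unmixed products are clearly zero.

Finite families of orthogonal positive contractions lift. So by (b) we may
lift the $X_t$ to such families in $(1-q_0)\cO(1-q_0)$, and the $Y_t$ to such
families in $(1-q_1)\cO(1-q_1)$. These lifts extend $\varphi_0$ and
$\varphi_1$ to c.p.c.\ order zero maps on $G_0\oplus\mathbf C^k$ and
$G_1\oplus\mathbf C^k$. Extend each $\psi_i$ by
$y\mapsto(\dot y(\zeta_t))_t$. As $k\to\infty$ we have
$\sum_t\dot y(\zeta_t)(X_t+Y_t)\to(d+h)y$. Hence (c) gives $\dn\cO\le1$.

If the $\psi_i$ are unital, then (c) with $y=1$ shows that the sum of the two
extended order zero maps has norm tending to $1$ as $L\to\infty$. Rescaling
gives $\dr\cO\le1$.
\end{proof}

\noindent The second lemma is a version of Berg's technique \cite{berg}.

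\begin{lem}\label{berg}
Let $M=L^2$ and $K\geq 1$. Let $\sigma$ be a partial isometry on a finite
dimensional Hilbert space, sending each vector of an orthonormal basis to a
basis vector or to zero. Let $\xi_j,\eta_j$, $0\le j\le(K+1)M$, be distinct
basis vectors with $\sigma\xi_j=\xi_{j+1}$ and $\sigma\eta_{j+1}=\eta_j$.
Assume that either $\sigma\eta_0=\xi_0$ or $\sigma\eta_0=\sigma^*\xi_0=0$.
Then there are mutually orthogonal projections $Q_1,\dots,Q_K$ such that:
\begin{itemize}
\item[(i)] $Q_l$ is supported on the $\xi_j,\eta_j$ with $j<(l+1)M$, and $Q_1$
fixes those with $j\le M$;
\item[(ii)] $\|[Q_l,\sigma]\|\le\pi/M$;
\item[(iii)] if $l\ge2$ or $\sigma\eta_0=\xi_0$, there is a unitary $u_l$ on
the range of $Q_l$ with $\|u_l-Q_l\sigma\|\le2\pi/M$;
\item[(iv)] if $f$ is $1$-Lipschitz and vanishes on $[K/L,\infty)$, then
$\sum_lf(l/L)Q_l$ is within $2/L$ of the operator $\Delta$ which multiplies
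$\xi_j,\eta_j$ by $f(j/L^3)$ and kills the other basis vectors.
\end{itemize}
\end{lem}

\begin{proof}
For $1\le l\le K$ let $P_l$ be the projection onto the span of the
$\xi_j,\eta_j$ with $j<lM$ and the vectors
\[
\cos\Big(\frac{\pi t}{2M}\Big)\xi_{lM+t}
+\sin\Big(\frac{\pi t}{2M}\Big)\eta_{(l+1)M-t},\qquad 0\le t\le M .
\]
Then $P_l$ fixes $\xi_j,\eta_j$ for $j\le lM$ and kills them for
$j\ge(l+1)M$. So the $P_l$ increase. Put $Q_l=P_l-P_{l-1}$, where $P_0=0$.
This gives (i).

Let $V_t$ be the plane spanned by $\xi_{lM+t}$ and $\eta_{(l+1)M-t}$. For
$t<M$ the operator $\sigma$ maps $V_t$ onto $V_{t+1}$, and the lines selected
by $P_l$ in these planes differ by the angle $\pi/2M$. On basis vectors
outside $V_0,\dots,V_{M-1}$ the commutator $[P_l,\sigma]$ vanishes. So
$\|[P_l,\sigma]\|\le\pi/2M$, which gives (ii).

In the cases listed in (iii) we have $Q_l\le\sigma^*\sigma$. By (ii),
$|Q_l\sigma Q_l|$ is then within $\pi/M$ of $Q_l$, and $Q_l\sigma Q_l$ is
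within $\pi/M$ of $Q_l\sigma$. Take $u_l$ from the polar decomposition of
$Q_l\sigma Q_l$.

For (iv) note that $\Delta=\sum_l\Delta Q_l$, and that $Q_l$ is supported on
$(l-1)M<j<(l+1)M$ when $l\geq 2$. The operators $(\Delta-f(l/L))Q_l$ therefore
have norm at most $1/L$. Those with $l$ of the same parity have orthogonal
supports and orthogonal ranges.
\end{proof}

\noindent Put $n=4L^3$. Define the \emph{depth} of a vertex $(w,j)$ to be $0$
if $|w|<n$, and $\min(j,2|w|-j)$ otherwise. The cells $U(w,j)$ and $R_n(j)$
have depth $j$, and the vertices outside $D_n$ have depth at least $n$. Let
$q_0$ and $q$ be the projections in $F_n$ for the sets of vertices of depth at
most $2L^3$ and at most $3L^3+L^2$ respectively.

Let $f_0$ be $1$ on $[0,1]$, linear on $[1,2]$ and $0$ on $[2,\infty)$, and
let $f_1(t)=(1-|t-2|)_+$. Summing over the $n$-cells, put
\[
h_i=\sum_Cf_i(\operatorname{depth}(C)/L^3)\,p_C\quad(i=0,1),\qquad
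h=1-h_0-h_1 .
\]
Then $q_0h_0=h_0$ and $q_0h=0$. Depth changes by at most one along an edge
labelled $z$, so $\|[h_i,s]\|\le L^{-3}$ by relation 2. For fixed $k$ and
large $L$, $h_0$ acts as a unit on $F_k$. So in $\cO^{\mathrm{seq}}$ the
elements $h_0,h_1,h$ commute with $\cO$, and $h_1,h$ annihilate $I$.

The element $\sigma=1_ns1_n$ lies in $F_n$, since it is the sum of the
generators for the edges of $\Gamma_n$ labelled $z$. The set
$\cS=\{s^k,s^{*k}:k\ge0\}\cup\bigcup_kF_k$ has dense span in $\cO$. For
$y\in\cS$ let $\hat y$ be $\sigma^k$, $\sigma^{*k}$ or $y$ accordingly, where
$\sigma^0=1_n$. For fixed $y$ and large $L$ we have
\begin{equation}\label{local}
\hat y\in F_n,\qquad qy=q\hat y,\qquad yq=\hat yq ,
\end{equation}
because a bounded number of steps along a run cannot lead from depth
$3L^3+L^2$ to depth $n$. Let $\Phi:\cO\to F_n$ be a conditional expectation.
Then $q\Phi(y)=\Phi(qy)=q\hat y$.

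Let $H_U$ and $H_T$ be the irreducible representations of $F_n$ on the paths
of $\Gamma_n$ ending at $U_n$ and at $T_n$. Exactly one path to a sink starts
at $U(w,j)$, and exactly one starts at $R_n(j)$. They give basis vectors
$\xi_{w,j}\in H_U$ and $\eta_j\in H_T$, for $0\le j<n$, which satisfy
\[
\sigma\xi_{w,j}=\xi_{w,j+1},\qquad\sigma\eta_{j+1}=\eta_j\quad(j<n-1),\qquad
\sigma^*\xi_{w,0}=\sigma\eta_0=0 .
\]
So there are $N_n$ \emph{strings} $(\xi_{w,j})_j$ in $H_U$ and one string
$(\eta_j)_j$ in $H_T$. The span of each string reduces $\sigma$. All other
basis vectors start at cells of depth $0$.

\begin{thm}\label{nuc}
For every $\mathbf m$ we have $\dn\cO_{\mathbf m}=1$.
\end{thm}

\begin{proof}
Split each string between depths $2L^3-1$ and $2L^3$, and number both halves
outwards from this point. The two halves satisfy the first alternative in
Lemma \ref{berg}, with $K=L$. Apply that lemma with $f(t)=(1-t)_+$. Let
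$d'\in F_n$ be the sum over all strings of $\sum_lf(l/L)Q_l$. Let
$u'\in F_n+\mathbf C1$ be the unitary which equals $u_l$ on each $Q_l$ and $1$
elsewhere. Then $u'$ commutes with $d'$, and
\begin{equation}\label{ring}
d'=qd'q,\qquad\|d'-h_1\|\le3/L,\qquad\|d'u'-d'\sigma\|\le2\pi/L .
\end{equation}

Apply Lemma \ref{colours} with $d=d'$, $u=u'$, $G_1=0$ and $q_1=0$. Take
$G_0=q_0F_nq_0$, let $\varphi_0$ be the inclusion, and put
$\psi_0(y)=h_0^{1/2}\Phi(y)h_0^{1/2}$. By (\ref{local}) and (\ref{ring}), in
$\cO^{\mathrm{seq}}$ we have $d=h_1$, $du=ds$ and $\varphi_0\psi_0(y)=h_0y$.
So (a)--(c) hold, and $\dn\cO\le1$. Since $\cO$ has $C(\T)$ as a quotient, it
is not AF.
\end{proof}

\begin{cor}\label{main}
There is a separable, unital, strongly quasidiagonal $C^*$-algebra $B$ in the
UCT class such that
\[
\dn B=1\quad\text{and}\quad\dr B=\infty ,
\]
every nonzero quotient of $B$ has a faithful tracial state, and all tracial
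states on these quotients are quasidiagonal. One may take $B$ to be a labelled
graph algebra, or alternatively to be $\mathcal Z$-stable.
\end{cor}

\begin{proof}
Choose $\mathbf m$ with $S(\mathbf m)<\infty$, and let $B$ be
$\cO_{\mathbf m}$ or $\cO_{\mathbf m}\otimes\cQ$. Apply Theorems \ref{sqd},
\ref{infinite} and \ref{nuc}. Tensoring with $\cQ$ does not increase nuclear
dimension, and the quotient $C(\T)\otimes\cQ$ is not AF.
\end{proof}

\subsection{Finite Decomposition Rank}\label{fdr}

\noindent The map $\psi_0$ in the proof of Theorem \ref{nuc} is not unital. To
replace it by unital maps we must pair the strings of $H_U$ with strings of
$H_T$. This can be done in the representation
\[
\iota:F_n\to B(H),\qquad H=H_U\oplus H_T^{\oplus N_n},
\]
in which $g$ has rank zero. By (\ref{index}) the rank of $g$ is nonzero in
every summand of every $F_{n'}$, so no such summand splits exactly into copies
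of $H$. The next lemma spreads the discrepancy over two colours, in the spirit
of the coloured equivalences of \cite{bbstww}.

\begin{lem}\label{packets}
Suppose that $S(\mathbf m)=\infty$, and let $\epsilon>0$. There are $n'>n$
and, for $i=0,1$, finitely many numbers $\lambda_{i,t}\in[0,1]$ and
$*$-homomorphisms $\theta_{i,t}:B(H)\to1_nF_{n'}1_n$ such that:
\begin{itemize}
\item[(i)] for fixed $i$ the $\theta_{i,t}$ have mutually orthogonal ranges;
\item[(ii)] $y\theta_{i,t}(x)=\theta_{i,t}(\iota(y)x)$ for $y\in F_n$ and
$x\in B(H)$;
\item[(iii)] the elements $k_i=\sum_t\lambda_{i,t}\theta_{i,t}(1)$ satisfy
$\|k_0+k_1-1_n\|<\epsilon$.
\end{itemize}
\end{lem}

\begin{proof}
Write $N=N_n$ and let $J$ be a large integer. By Lemma \ref{traces}(ii) and
the simplicity of $I$, every nonzero positive homomorphism on $K_0(I)$ is
strictly positive on $[U_n]\pm Jg$. In a simple dimension group such elements
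are positive \cite{ehs}. So $[U_n]\pm Jg\ge0$ in $K_0(F_{n'})$ for some
$n'>n$.

We treat each summand of $F_{n'}$ separately. In a given summand, the range of
$1_n$ decomposes under $F_n$ into $\alpha$ copies of $H_U$ and $\beta$ copies
of $H_T$. The rank of $g$ there is $N\alpha-\beta$, so
\[
1\le|N\alpha-\beta|\le\alpha/J .
\]
Put $\nu=\min(\alpha,\lfloor\beta/N\rfloor)$. As $J\to\infty$ we have
$\nu\to\infty$, $\nu/\alpha\to1$ and $N\nu/\beta\to1$.

Number the copies of $H_U$ and the copies of $H_T$. For $1\le t\le\nu$,
identify $H$ with the sum of the $t$-th copy of $H_U$ and the copies of $H_T$
numbered $(t-1)N+1,\dots,tN$. This defines $\theta_{0,t}$. Define
$\theta_{1,t}$ in the same way with both numberings reversed. Then (i) and
(ii) hold. Put $\lambda_{i,t}=1-t/\nu$.

Both $k_0$ and $k_1$ are scalar on each copy. On the $j$-th copy of $H_U$,
$k_0$ equals $(1-j/\nu)_+$, which is within $1-\nu/\alpha$ of $1-j/\alpha$. On
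the $j$-th copy of $H_T$ it equals $(1-\lceil j/N\rceil/\nu)_+$, which is
within $1/\nu+1-N\nu/\beta$ of $1-j/\beta$. With the same errors, $k_1$ equals
$(j-1)/\alpha$ and $(j-1)/\beta$ respectively. So (iii) holds when $J$ is
large enough.
\end{proof}

\begin{thm}\label{dichotomy}
For every $\mathbf m$ we have
\[
\dr\cO_{\mathbf m}=
\begin{cases}
1&\text{if }S(\mathbf m)=\infty,\\
\infty&\text{if }S(\mathbf m)<\infty.
\end{cases}
\]
\end{thm}

\begin{proof}
By Theorems \ref{infinite} and \ref{nuc} it suffices to show that
$\dr\cO\le1$ when $S(\mathbf m)=\infty$. For each $L$ apply Lemma
\ref{packets} with $\epsilon=1/L$.

In $H$, pair each string of $H_U$ with the string in one copy of $H_T$. Each
pair satisfies the second alternative in Lemma \ref{berg}, with $K=3L$. Sum
the resulting $Q_l$ and $u_l$ over all pairs. Add to $Q_1$ the projection onto
the basis vectors which lie in no string. Then $Q_l\le\iota(q)$ for all $l$,
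and $Q_l\le\iota(q_0)$ for $l<2L$. For fixed $k$ and large $L$ we have
$\iota(1_k)\le Q_1$. Together with Lemma \ref{berg}(ii) this gives
\begin{equation}\label{comm}
\max_l\|[Q_l,\iota(\hat y)]\|=O(L^{-2})\qquad\text{for each }y\in\cS .
\end{equation}

Let $G_0=\bigoplus_{l<2L}Q_lB(H)Q_l$ and $G_1=Q_1B(H)Q_1$. Let $\psi_i$ be
$\iota\circ\Phi$ followed by compression to the blocks of $G_i$. These maps
are unital. Define c.p.c.\ order zero maps by
\[
\varphi_0(x)=\sum_t\lambda_{0,t}\,
\theta_{0,t}\Big(\sum_{l<2L}f_0(l/L)Q_lx\Big),\qquad
\varphi_1(x)=\sum_t\lambda_{1,t}\,\theta_{1,t}(x).
\]
Their ranges lie in $q_0\cO q_0$ and $q_1\cO q_1$, where
$q_1=\sum_t\theta_{1,t}(Q_1)\le q_0$. There are fewer than $2L$ blocks, so
(\ref{local}), (\ref{comm}) and Lemma \ref{packets}(i),(ii) give
\begin{equation}\label{central}
\varphi_i\psi_i(y)=\varphi_i(1)y=y\varphi_i(1)
\quad\text{in }\cO^{\mathrm{seq}}.
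\end{equation}
This holds for $y\in\cS$, and hence for all $y\in\cO$.

The projection $e=\sum_t\theta_{1,t}(1)$ commutes with $F_n$. With $d'$ and
$u'$ as in (\ref{ring}), put
\begin{align*}
d&=(1-e)d'+\sum_t\theta_{1,t}\Big(\sum_{l\ge2}
(\lambda_{1,t}f_0+f_1)(l/L)\,Q_l\Big),\\
u&=(1-e)u'+\sum_t\theta_{1,t}\Big(1+\sum_{l\ge2}(u_l-Q_l)\Big).
\end{align*}
Then $u$ is a unitary in $F_{n'}+\mathbf C1$ which commutes with the positive
contraction $d$. We have $q_1d=0$ and $q_1h=q_0h=0$, which is condition (b) of
Lemma \ref{colours}.

The functions $f_0$ and $\lambda_{1,t}f_0+f_1$ are $1$-Lipschitz, are constant
on $[0,1]$, and vanish on $[3,\infty)$. So Lemma \ref{berg}(iv) and
(\ref{ring}) show that in $\cO^{\mathrm{seq}}$
\[
\varphi_0(1)=k_0h_0\quad\text{and}\quad\varphi_1(1)+d=k_1h_0+h_1 .
\]
By Lemma \ref{packets}(iii) it follows that
$\varphi_0(1)+\varphi_1(1)+d+h=1$. Combined with (\ref{central}), this gives
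(c). It also shows that $d$ commutes with $\cO$ and that $d+h\le1$.

For fixed $k$ and large $L$ we have $d1_k=0$, so $d$ annihilates $I$. Finally,
$\|du-d\sigma\|\le6\pi/L$ by Lemma \ref{berg}(iii) and (\ref{ring}), and
$d\sigma=ds$ by (\ref{local}). So (a) holds, and Lemma \ref{colours} gives
$\dr\cO\le1$.
\end{proof}

\begin{rmk}
Since $g\ne0$, the two projections in (\ref{defect}) are inequivalent,
although their complements are equivalent. So $\cO_{\mathbf m}$ never has
stable rank one. For bounded $\mathbf m$ it is therefore an algebra of
decomposition rank one with a nonzero index map. What finite decomposition
rank rules out is an index which can be seen by a trace.
\end{rmk}

\begin{rmk}\label{graphs}
A stably finite graph algebra is an inductive limit of finite direct sums of
matrix algebras over $\mathbf C$ and $C(\T)$ (see \cite{sch1}), and so has
decomposition rank at most one. Ultragraph algebras and Exel--Laca algebras
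are Morita equivalent to graph algebras \cite{kmst}. Hence none of these
classes contains an algebra as in Corollary \ref{main}.
\end{rmk}

\noindent We do not know whether the identity of Theorem \ref{balance},
imposed on all matrix algebras over a strongly quasidiagonal algebra of finite
nuclear dimension, is sufficient for finite decomposition rank in general.
Theorem \ref{dichotomy} shows that it is sufficient for the algebras
$\cO_{\mathbf m}$.

\end{document}
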